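# Finite graphs as Ramsey and EPPA witnesses for metrically homogeneous graphs

Claude

*Autonomous unpublished manuscript*

**Abstract.** Aranda, Bradley-Williams, Hubička, Karamanlis, Kompatscher, Konečný and Pawliuk proved Ramsey and extension theorems for the metrically homogeneous graphs in Cherlin's catalogue. Their witnesses are finite metric spaces. We show that the witnesses can be taken to be finite graphs with their own path metric. To do so, we prove that every finite subset of an infinite graph in the catalogue lies in a finite isometric subgraph to which the action of its isometry group extends. This answers a 1992 question of Moss for all known metrically homogeneous graphs.

## 1. Introduction

A connected graph is *metrically homogeneous* if every isometry between finite subsets, in the path metric, extends to an automorphism. Cherlin [4] gave a catalogue of the countable examples. It is conjectured to be complete, and it is known to be complete in diameter at most 3 [2, 10]. We write $\mathrm{Age}(\Gamma)$ for the class of finite metric spaces that embed in $\Gamma$.

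### Previous results

Let $\Gamma$ be an infinite graph in the catalogue that has diameter at least 3 and is not tree-like. The main theorem of Aranda et al. [1, Theorem 1.1] gives an explicit precompact Ramsey expansion of $\mathrm{Age}(\Gamma)$. For primitive $\Gamma$ it is the expansion by arbitrary linear orders.

The class $\mathrm{Age}(\Gamma)$ also has *EPPA*: each member $A$ lies in a member $B$ such that every partial isometry of $A$ extends to an isometry of $B$. Apart from two antipodal families, this is [1, Theorem 1.2], where the extensions are moreover *coherent*, meaning that they respect composition. The remaining families were settled in [6, 9].

These witnesses are metric spaces whose distances need not be realised by paths inside them. A subgraph $F\subseteq\Gamma$ is *isometric* if its own path metric agrees with that of $\Gamma$. Moss [11] asked whether every metrically homogeneous graph is *distance finite*, that is, whether every finite subset lies in a finite isometric subgraph. The three questions in [1, Section 10, item 8] ask this, and also ask whether the isometries of the subset can be made to extend.

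Moss proved distance finiteness for the generic graph of infinite diameter. In that unconstrained setting, the Ramsey theorem for finite graphs is due to Nešetřil [12] and Dellamonica–Rödl [5], and EPPA is due to Solecki [13] and Vershik [14]. In finite diameter, [1] reports unpublished sketches by Cherlin of distance finiteness for the unconstrained classes and for the primitive triangle-constrained classes of diameter 3. The general problem is left open there.

### New results

**Theorem 1.** Let $\Gamma$ be a countably infinite graph in Cherlin's catalogue, and let $A\subseteq\Gamma$ be finite and nonempty. There is a finite isometric subgraph $F\subseteq\Gamma$ containing $A$ such that the action of the isometry group $\mathrm{Iso}(A)$ extends to an action on $F$ by automorphisms.

This answers all three questions for the whole catalogue. (For finite $\Gamma$ they are trivial.) It strengthens the main theorems of [1] as follows.

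**Theorem 2.** Let $\Gamma$ be an infinite graph in the catalogue that has diameter at least 3 and is not tree-like.

1. Let $\mathcal K^*$ be its Ramsey class from [1, Theorem 1.1], and let $\Gamma^*$ be the corresponding expansion of $\Gamma$. For all $A,B\in\mathcal K^*$ and $k\ge1$ there is a **finite isometric subgraph** $F\subseteq\Gamma$ which, with the structure induced by $\Gamma^*$, satisfies $F\to(B)^A_k$. That is, every $k$-colouring of the copies of $A$ in $F$ is constant on the copies inside some copy of $B$.
2. Every finite $A\subseteq\Gamma$ lies in a **finite isometric subgraph** $F$ such that every partial isometry of $A$ extends to an automorphism of $F$. The extensions can be chosen coherently whenever $\mathrm{Age}(\Gamma)$ has coherent EPPA.

For antipodal $\Gamma$, we do not claim that $F$ is closed under antipodes.

The main ingredient is a theorem about arbitrary finite metric spaces. Suppose that a metric space $A$ is contained isometrically in a graph. Call a pair of vertices $u,v$ *tight* if there are $x,y\in A$ with
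$$d(x,y)=d(x,u)+d(u,v)+d(v,y).$$

**Theorem 3.** Let $1\le K\le m$ and $\delta\le 2m+1$ be integers, and suppose that $M:=\max(m,\delta-m)\ge2$. Let $A$ be a finite nonempty integer-valued metric space of diameter at most $\delta$, with no triangle of odd perimeter less than $2K+1$. Then there is a finite connected simple graph $F\supseteq A$, to which the action of $\mathrm{Iso}(A)$ extends, such that:

- **(F1)** The path metric of $F$ extends the metric of $A$.
- **(F2)** Every odd cycle has length at least $2K+1$. If $m\ge2$, every 3-cycle lies in $A$.
- **(F3)** A pair $u,v$ is tight if $d(u,v)>M$, or if $v\in A$ and $d(u,v)>m$.

Repeatedly adding missing paths gives an infinite graph of this kind. Identifying vertices that have the same distances to $A$ makes it finite, but creates short odd cycles away from $A$. We remove these cycles from one distance layer around $A$ at a time. After $\lfloor m/2\rfloor$ layers, the rest of the graph can be replaced by its bipartite double cover.

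Sections 2–4 prove Theorem 3. Section 5 deduces Theorems 1 and 2.

## 2. Systems

Intermediate graphs may have loops and multiple edges. We write $|W|$ for the length of a walk $W$, and put $\Lambda=\mathrm{Iso}(A)$.

We start with an equivariant form of Moss's construction. Join the pairs of $A$ at distance 1 by edges. For each $(x,y,\gamma)\in A^2\times\Lambda$ with $d(x,y)\ge2$, add a new path of length $d(x,y)$ from $x$ to $y$. Call the result $X(A)$. It contains $A$ isometrically, and $\Lambda$ acts on it, freely outside $A$.

**Lemma 4.** Every 3-cycle of $X(A)$ lies in $A$. If $X(A)$ has an odd closed walk of length $n$, then $A$ has a triangle of odd perimeter at most $n$.

*Proof.* A cycle that uses an added path from $x$ to $y$ has length at least $2d(x,y)\ge4$.

An odd closed walk contains an odd cycle, whose length is the perimeter $\Pi$ of a polygon $x_0,\dots,x_k$ in $A$. The perimeters of the triangles $x_0x_jx_{j+1}$ are each at most $\Pi$, and their sum is congruent to $\Pi$ modulo 2. So one of them is odd. ∎

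Fix the data of Theorem 3 and put $r=\lfloor m/2\rfloor$. For a connected graph $G\supseteq A$ define
$$\lambda(p)=d(p,A),\qquad B_i=\{p:\lambda(p)\le i\},$$
$$\ell(p,q)=\max_{x,y\in A}\bigl(d_A(x,y)-d(x,p)-d(q,y)\bigr).$$
The function $\ell$ is symmetric. If $A$ is isometrically embedded, then $\ell(p,q)\le d(p,q)$, with equality exactly for tight pairs.

A *tent* is a walk $p_0,\dots,p_L$ such that
$$\lambda(p_t)=\min\{\lambda(p_0)+t,\ \lambda(p_L)+L-t,\ m\}\qquad(0\le t\le L).$$

A *request* is a triple $(p,q,L)$ with $\max(1,\ell(p,q))\le L\le 2m+1$ such that either $L\ge m$, or $L=m-1$ and $\lambda(p),\lambda(q)>r$.

For $0\le i\le r$, an *$i$-system* is a connected graph $G\supseteq A$ to which the action of $\Lambda$ extends, in which $B_i$ is finite, and which satisfies:

- **(S1)** $A$ is isometrically embedded.
- **(S2)** Every odd closed walk meeting $B_i$ has length at least $2K+1$. If $m\ge2$, every closed walk of length 3 meeting $B_i$ lies in $A$.
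- **(S3)** $d(p,y)\le\max(m,\ell(p,y))$ for all $p\in G$ and $y\in B_i$.
- **(S4)** For every request $(p,q,L)$ with $p,q\notin B_i$, the vertices $p,q$ are joined by a tent of length $L$, or by a walk of length at most $m$ that meets $B_i$.

Conditions (S1) and (S3) imply $\lambda\le m$. Indeed, if $d(p,y)>m$ for some $y\in A$, then $p,y$ is tight, so some $x\in A$ has $d(x,p)\le\delta-(m+1)\le m$. Note also that a tent whose ends lie outside $B_i$ avoids $B_i$.

**Lemma 5.** If there is an $i$-system, then there is a finite one.

*Proof.* Identify vertices that have the same distances to all points of $B_i$. Make two classes adjacent if they contain adjacent vertices. By (S3) these distances are at most $2m+1$, so the quotient is finite. The group $\Lambda$ acts on it, and the points of $B_i$ form singleton classes.

For $y\in B_i$, the function $d(\cdot,y)$ descends to the quotient and changes by at most 1 along edges. Hence distances to $B_i$ are unchanged, and so are $\lambda$ and $\ell$. This gives (S1), (S3) and (S4).

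A closed walk of length $2k+1$ through $y\in B_i$ in the quotient contains an edge whose ends have the same distance $j\le k$ from $y$. A preimage of this edge lies on a closed walk of length $2j+1$ through $y$ in the original graph. Thus $k\ge j\ge K$. If $k=1$ and $m\ge2$, then $j=1$, and $y$ and both ends of the edge lie in $A$. This gives (S2). ∎

**Lemma 6.** There is a $0$-system.

*Proof.* We build an increasing sequence of finite graphs satisfying (S1) and (S2), on which $\Lambda$ acts freely outside $A$. We start with $X(A)$, and arrange that every triple $(p,q,L)$ with $p\notin A$ is considered at some step.

Suppose that the triple under consideration is a request in the current graph, and that no walk of length at most $m$ from $p$ to $q$ meets $A$. Then we add, for each $\gamma\in\Lambda$, a new path of length $L$ from $\gamma p$ to $\gamma q$. Otherwise we do nothing. A *traversal* is a passage through a new path from one end to the other.

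A walk with ends in $A$ and at least two traversals has length at least $2m$. If $L=m-1$, it has length at least $2(m-1)+2(r+1)>2m$.

*(S1) is preserved.* A path between points of $A$ with exactly one traversal is not a shortcut, because $L\ge\ell(p,q)$. Suppose that such a path has at least two traversals and length exactly $2m$. Then it consists of two new paths meeting at a vertex $\gamma p=\gamma'p$ with $\gamma\ne\gamma'$, contrary to freeness. So a path with at least two traversals has length at least $2m+1\ge\delta$.

*(S2) is preserved.* A closed walk through $A$ with exactly one traversal has length at least $L+m+1\ge2m$. Hence an odd closed walk through $A$ of length less than $2m$ has no traversal. If it enters new paths, deleting those excursions gives a shorter odd closed walk through $A$ in the old graph. Both parts of (S2) follow.

Let $G$ be the union of the sequence. It satisfies (S1) and (S2). Distances only decrease during the construction, so a request in $G$ with $p\notin A$ was already a request when it was considered. The requests $(p,y,\max(m,\ell(p,y)))$ with $y\in A$ therefore give (S3), which is trivial for $p\in A$. In particular $\lambda\le m$ in $G$.

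A walk that starts in $A$ and contains a traversal has length at least $m$. So the value of $\min(\lambda,m)$ at an existing vertex never changes. When a path $p_0,\dots,p_L$ is added, its vertices satisfy $\lambda(p_t)=\min(\lambda(p_0)+t,\lambda(p_L)+L-t)$. It is therefore a tent in $G$, which proves (S4). ∎

## 3. Advancing one layer

**Proposition 7.** If $i<r$ and there is a finite $i$-system, then there is an $(i+1)$-system.

Let $G$ be a finite $i$-system and write $B=B_i$. Since $i<r$, we have $m\ge2$. Put $T=m-i-1$, so that
$$\lceil m/2\rceil\le T\le m-1.$$

We replace $G-B$ by a finite graph $H$ of large girth. Its lowest layer $N$ will be the new layer $i+1$. We then fulfil all requests without adding vertices to that layer.

### 3.1. A graph of large girth

Put $D=2^m+m$. There are a finite simple graph $H$ of girth greater than $10m$, an action of $\Lambda$ on $H$, and an equivariant surjective homomorphism $\theta:H\to G-B$ with the following property:

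> Every $v\in H$ has at least $D$ neighbours over each neighbour of $\theta v$ in $G-B$.

To construct $H$, take the categorical product of $G-B$ with the complete graph on $D+1$ vertices. Since free groups are residually finite, this product has a finite covering graph $H_0$ of girth greater than $10m$. Let $\theta_0:H_0\to G-B$ be the resulting map. Take the disjoint union $H=\Lambda\times H_0$, with $\theta(\gamma,v)=\gamma\theta_0(v)$.

Define $h(v)=\lambda(\theta v)-i-1\in[0,T]$ and $N=h^{-1}(0)$. Lifting shortest paths towards $A$ shows that $h(v)=d_H(v,N)$.

Say that a walk $v_0,\dots,v_n$ in $H$ *escapes from* a set $Z\subseteq H$ if the following holds. Whenever a walk $Q$ in $H$ of length at most $2m$ goes from some $v_j$ to some $u\in Z$ and meets $N$, there is a walk in $H$ from $v_0$ to $u$ that meets $N$ and has length at most $|Q|-j$.

**Lemma 8.** Let $g_0,\dots,g_n$ be a walk in $G-B$ with $n\le2m+1$ and $\lambda(g_t)\ge\lambda(g_0)$ for all $t$. Let $\theta v_0=g_0$ and $|Z|<D$. Then the walk has a lift starting at $v_0$ that escapes from $Z$.

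*Proof.* We may assume $n\ge1$. The paths of length at most $5m$ starting at $v_0$ form a tree, which contains every walk of length at most $5m$ starting at $v_0$. Choose a neighbour $v_1$ over $g_1$ whose branch in this tree avoids $Z$. Continue the lift without backtracking.

Let $Q$ be as in the definition, with $j\ge1$. It stays in the tree and must pass through $v_0$. Write $Q=Q_1Q_2$, where $Q_1$ goes from $v_j$ to $v_0$. If $Q_2$ meets $N$, it is the required walk. Otherwise $Q_1$ meets $N$. Since we are in a tree,
$$|Q_1|\ge j+2\min_{t\le j}h(v_t)=j+2h(v_0).$$
Replace $Q_1$ by a round trip of length $2h(v_0)$ from $v_0$ to $N$. ∎

### 3.2. Bridges

We construct graphs $U\supseteq H$ with maps $\pi:U\to H$, which need not be homomorphisms. Each vertex outside $H$ *points to* at most two of its neighbours, chosen when it is created. Vertices of $H$ point to nothing.

Let $\vec d(w,w')$ be the distance along pointers, and put
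$$\mathrm{Anc}(w)=\{w':\vec d(w,w')<m\}.$$
This set contains $w$, has fewer than $2^m$ elements, and never changes later. We maintain three properties.

- **(U1)** The map $\pi$ is the identity on $H$, $\pi^{-1}(N)=N$, and $\theta\pi$ is a homomorphism. Every walk in $H$ starting at $\pi w$ lifts to a walk in $U$ starting at $w$.
- **(U2)** If $z\in N$ and $d_U(w,z)<m$, then some $w'\in\mathrm{Anc}(w)$ satisfies $\vec d(w,w')+d_H(\pi w',z)\le d_U(w,z)$.
- **(U3)** No odd closed walk in $U$ of length less than $2m$ meets $N$.

They hold for $U=H$.

Call $p,q\in U$ *linked* if there are $p'\in\mathrm{Anc}(p)$, $q'\in\mathrm{Anc}(q)$ and a walk $Q$ in $H$ from $\pi p'$ to $\pi q'$, meeting $N$, such that
$$\vec d(p,p')+|Q|+\vec d(q,q')\le m.$$
In that case $p,q$ are joined in $U$ by a walk of length at most $m$ through $N$. To see this, split $Q$ at a vertex of $N$ and lift the two parts from $p'$ and $q'$.

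Now suppose that $p,q$ are not linked and that $a:=h(\pi p)\le b:=h(\pi q)$. Suppose also that $(\theta\pi p,\theta\pi q,L)$ is a request in $G$, and that $g_0,\dots,g_L$ is a tent from $\theta\pi p$ to $\theta\pi q$. Put
$$h_t=\lambda(g_t)-i-1=\min(a+t,\ b+L-t,\ T).$$
Then $h_t\ge1$ for $0<t<L$. If $L=m-1$, then $a\ge r-i\ge1$. So $a+L\ge m$ in all cases.

Set
$$s=\max(\lceil m/2\rceil,\ b-a)-1.$$
Then $0\le s<T\le L$. Moreover, $h_t\ge a$ for $t\le s$ and $h_t\ge b$ for $t>s$. Both possible values of $s$ satisfy $2s\le L+b-a$, so $h_s=\min(a+s,T)\ge s$. Consequently
$$
\begin{aligned}
s+1+h_{s+1}&\ge\min(2s+2,\ b+L,\ s+1+T)\ge m,\\
h_s+L-s&=\min(a+L,\ T+L-s)\ge m,\\
h_s+1+h_{s+1}&\ge m.
\end{aligned}\tag{1}
$$

Use Lemma 8 twice. First choose a lift $v_0=\pi p,\dots,v_s$ of $g_0,\dots,g_s$ that escapes from $\pi(\mathrm{Anc}(q))$. Then choose a lift $v_L=\pi q,\dots,v_{s+1}$ of $g_L,\dots,g_{s+1}$ that escapes from $\pi(\mathrm{Anc}(p))\cup\{v_0,\dots,v_s\}$. Both sets have fewer than $D$ elements.

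The *bridge* with these data is the following tree $Y$.

- Start with a path $p_0,\dots,p_L$, the *spine*, and put $\pi p_t=v_t$.
- At each $p_t$ with $0<t<L$, hang the tree of all walks in $H$ that start at $v_t$ and avoid $N$ except possibly at their last vertex. Its root, the trivial walk, is $p_t$. A walk is adjacent to its one-step extensions, and $\pi$ sends it to its last vertex.

The *terminals* of $Y$ are $p_0$, $p_L$ and the walks ending in $N$. They are leaves of $Y$. The edge $p_sp_{s+1}$ is the *seam*. Every other edge of $Y$ is mapped by $\pi$ to an edge of $H$.

Attach $Y$ to $U$ by identifying $p_0$ with $p$, $p_L$ with $q$, and every other terminal with its image in $N$. Call the result $U'$. Each interior spine vertex points to its two spine neighbours. Every other new vertex points to its neighbour towards the spine.

**Lemma 9.** $U'$ satisfies (U1)–(U3).

*Proof.* Property (U1) follows directly from the construction.

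A walk in $U'$ between old vertices consists of old edges and excursions through $Y$ between terminals. We *simplify* it as follows. First replace each excursion by the path in $Y$ with the same terminals. If this path is nontrivial and avoids the seam, then one of its ends lies in $N$ and $\pi$ maps it to a walk in $H$. By (U1), we can replace it by a walk in $U$ with the same ends and the same length.

Simplification does not increase length. It preserves parity and retains all old vertices visited. We call the remaining excursions *crossings*; each uses the seam. By (1), every crossing has length at least $m$, except for the spine when $L=m-1$. In that case the spine avoids $N$. Therefore:

> $(*)$ A simplified walk of length less than $m$ with an end in $N$ contains no crossing.

*Proof of (U2).* For old $w$, this follows from $(*)$ and (U2) in $U$.

Let $w$ be new. A shortest path from $w$ to $z$ begins with a path $P$ in $Y$ to a terminal $e$. Apply (U2) to the old vertex $e$, obtaining $e'\in\mathrm{Anc}(e)$.

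If $P$ ends at $p_0$ or $p_L$, then $P$ follows pointers, and we take $w'=e'$. Otherwise $e\in N$, so $e'=e$. Take $w'$ to be the last spine vertex on $P$, or $w$ if there is none. The path $P$ follows pointers up to $w'$, and its remainder projects to a walk in $H$. This gives the required inequality.

*Proof of (U3).* Suppose that $W$ is an odd closed walk of length less than $2m$ meeting $N$. We may assume it is simplified. By (U3) in $U$, it contains a crossing $P$. Let $R$ be the rest of $W$.

The interior of $P$ avoids $N$, so $R$ contains a vertex $z\in N$. This vertex splits $R$ into two walks of length less than $m$. Indeed, if $|P|\ge m$ then $|R|<m$, and otherwise $|R|\le m$ and neither end of $R$ lies in $N$. By $(*)$, both walks lie in $U$.

Thus $W$ consists of the seam, a walk of length $n_1$ from $p_s$ to $z$, and a walk of length $n_2$ from $p_{s+1}$ to $z$. From the first of these walks we obtain a vertex $u\in H$, an integer $\alpha$, and a walk $Q_1$ in $H$ from $u$ to $z$ with
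$$\alpha+|Q_1|\le n_1-s.$$
There are two cases.

- If the walk leaves $Y$ at $p_0$, apply (U2) to $p$. This gives $u=\pi p'$ and $\alpha=\vec d(p,p')$ for some $p'\in\mathrm{Anc}(p)$.
- Otherwise it leaves $Y$ at a terminal $e\in N$ hanging from some $p_j$ with $1\le j\le s$. Put $u=v_j$ and $\alpha=-j$. Project the path from $p_j$ to $e$, and use (U2) to replace the part from $e$ to $z$ by a walk in $H$ that is no longer.

In the same way, the second walk gives $u'$, $\beta$ and a walk $Q_2$ in $H$ from $u'$ to $z$ with
$$\beta+|Q_2|\le n_2-(L-s-1).$$
Here either $u'=\pi q'$ and $\beta=\vec d(q,q')$ for some $q'\in\mathrm{Anc}(q)$, or $u'=v_k$ and $\beta=-(L-k)$ for some $s<k<L$.

Joining $Q_1$ and $Q_2$ gives a walk $Q$ in $H$ from $u$ to $u'$ through $N$. It satisfies $|Q|\le n_1+n_2<2m$ and
$$\alpha+|Q|+\beta\le|W|-L\le m.\tag{2}$$

If $\beta<0$, the escape property of $v_L,\dots,v_{s+1}$ lets us replace $(u',\beta)$ by $(\pi q,0)$ and shorten $Q$ so that (2) still holds. Now $u'\in\pi(\mathrm{Anc}(q))$. If $\alpha<0$, the escape property of $v_0,\dots,v_s$ likewise lets us replace $(u,\alpha)$ by $(\pi p,0)$. The resulting walk still meets $N$, so (2) says that $p,q$ are linked. This is a contradiction. ∎

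### 3.3. Proof of Proposition 7

Put $U_0=H$. Obtain $U_{n+1}$ from $U_n$ by attaching one bridge for every choice of the above data with $p,q\in U_n$. Let $U=\bigcup_nU_n$.

The conditions on the data are unaffected by attaching other bridges. Every walk lies in a graph obtained from $H$ by finitely many of these attachments. Hence Lemma 9 gives (U1)–(U3) for $U$. Since all choices were used, $\Lambda$ acts on $U$ and $\pi$ is equivariant.

Form $G^*$ from $U$ and the graph induced by $G$ on $B$, joining $w\in U$ to $y\in B$ whenever $\theta\pi w$ is adjacent to $y$. Let $\rho:G^*\to G$ equal $\theta\pi$ on $U$ and the identity on $B$. It is a homomorphism, and every walk starting at $\rho w$ lifts to a walk starting at $w$. Hence
$$d_{G^*}(w,y)=d_G(\rho w,y)\qquad(y\in B).$$
So $G^*$ is connected and satisfies (S1), and $\rho$ preserves $\lambda$ and $\ell$. In particular, $B_{i+1}(G^*)=B\cup N$ is finite.

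For (S2), a closed walk meeting $B$ can be projected to $G$. An odd closed walk that meets $N$ and avoids $B$ has length at least $2m+1\ge\max(2K+1,5)$, by (U3).

Finally, take a request $(p,q,L)$ with $p,q\in U$, and apply (S4) in $G$ to its image. A walk of length at most $m$ through $B$ lifts to such a walk from $p$ to $q$, by lifting its two halves. If instead $G$ supplies a tent, then either $p,q$ are linked, or they are joined by the spine of a bridge, which is a tent of length $L$. This proves (S4).

Taking $q\in N$ and $L=\max(m,\ell(p,q))$ in the same argument proves (S3) for $p\in U$ and $q\in N$. All other instances of (S3) involve a vertex of $B$ and are inherited from $G$. ∎

## 4. The finite graphs

### Proof of Theorem 3

Lemmas 5 and 6 and Proposition 7 give a finite $r$-system $G$. Put $B=B_r$. Let $F$ have vertex set
$$B\ \cup\ \bigl((G-B)\times\{0,1\}\bigr).$$
Keep the adjacencies within $B$. Join $(p,\varepsilon)$ to $y\in B$ when $p$ is adjacent to $y$. Join $(p,0)$ to $(q,1)$ when $p$ is adjacent to $q$.

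By (S2), there are no loops in $B$, so $F$ is simple. The group $\Lambda$ acts on $F$. The projection $F\to G$ is a homomorphism along which walks lift. It therefore preserves distances to $B$, and hence $\ell$. This gives (F1). Since $F-B$ is bipartite, (S2) gives (F2).

For pairs with a member in $B$, (F3) follows from (S3). If $p,q\in G-B$, then
$$\ell(p,q)\le\delta-2(r+1)\le\delta-m-1\le M-1.$$
So $(p,q,M-1)$ and $(p,q,M)$ are both requests.

If a walk of length at most $m$ through $B$ joins $p$ and $q$, it lifts between any copies $(p,\varepsilon)$ and $(q,\varepsilon')$. Otherwise there are tents of both lengths $M-1$ and $M$. They avoid $B$, and the one whose length has the parity of $\varepsilon+\varepsilon'$ lifts between these copies. Thus any two vertices of $F-B$ are at distance at most $M$ in $F$. This completes (F3). ∎

### The bipartite case

The bipartite analogue is much easier. It is a parity version of Isbell's injective hull [8]; compare the theory of bipartite absolute retracts [3]. We include the proof.

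**Lemma 10.** Let $A$ be a finite nonempty integer-valued metric space in which all triangles have even perimeter. Then $A$ lies isometrically in a finite connected bipartite graph $F$, to which the action of $\mathrm{Iso}(A)$ extends, such that every pair at distance at least 2 is tight.

*Proof.* Let $\mathcal P$ be the set of functions $f:A\to\mathbb Z_{\ge0}$ such that $f(x)+f(y)-d(x,y)$ is always even and nonnegative. Let $F$ consist of those $f\in\mathcal P$ for which, whenever $f(x)\ge2$, there is $y$ with $f(x)+f(y)=d(x,y)$.

The set $F$ is finite and $\mathrm{Iso}(A)$ acts on it. With the supremum metric, it contains $A$ isometrically via $x\mapsto d(x,\cdot)$. Any member of $\mathcal P$ can be turned into a member of $F$ by repeatedly lowering a value by 2.

Every $f\in F$ is 1-Lipschitz. Indeed, let $x'\ne x$. The inequality $f(x)\le d(x,x')+f(x')$ is trivial if $f(x)\le1$, and otherwise it follows by writing $f(x)=d(x,y)-f(y)$. Hence $\|f-d(x,\cdot)\|=f(x)$. The same two cases show that
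$$f\in F,\quad g\in\mathcal P,\quad c\ge1,\quad g\le f+c\quad\Longrightarrow\quad g\ge f-c.\tag{3}$$

Join $f,g\in F$ when $\|f-g\|=1$. The parity of $f(x)-g(x)$ does not depend on $x$, so this graph is bipartite.

Suppose $k=\|f-g\|\ge2$. The function $\min(f+1,g+k-1)$ lies in $\mathcal P$, because $f(x)+g(y)+k\ge f(x)+f(y)$. Lower it to some $f'\in F$. By (3), $\|f'-f\|\le1$ and $\|f'-g\|\le k-1$. By induction on $k$, the path metric equals the supremum metric.

Finally, suppose that $f(x)-g(x)=\|f-g\|=k\ge2$. Then some $y$ satisfies $d(x,y)=f(x)+f(y)=g(x)+k+f(y)$, so the pair is tight. ∎

Thus the graph of Lemma 10 satisfies (F1) and (F3) with $m=M=1$.

**Lemma 11.** Suppose that $F\supseteq A$ satisfies (F1) and (F3), and that $M$ and the diameter of $A$ are at most $\delta$.

1. $F$ has diameter at most $\delta$. If $M<\delta$, every pair at distance $\delta$ lies in $A$.
2. Let $c>\max(2\delta,3M,\delta+2m)$. If all triangles of $A$ have perimeter less than $c$, then so do all triangles of $F$.

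*Proof.* Part 1 is immediate from tightness.

For part 2, suppose that $u,v,w$ has perimeter at least $c$. Some side, say $uv$, exceeds $M$ and is therefore tight. Replacing $u,v$ by the corresponding $x,y\in A$ does not decrease the perimeter. Since $c>\delta+2m$, one of the other sides, say $wx$, exceeds $m$. By (F3), $w$ lies on a geodesic from $x$ to some $w'\in A$. Then $x,y,w'$ has perimeter at least $c$, a contradiction. ∎

## 5. Proofs of Theorems 1 and 2

### 5.1. The catalogue

We use the following description from [4]; see also [1, Sections 3 and 8]. The infinite graphs in the catalogue fall into four groups.

**(a) Diameter at most 2.** These are complete multipartite graphs, the Rado graph, and the Henson graphs and their complements.

**(b) Tree-like graphs.** All their blocks are cliques.

**(c) Other graphs of infinite diameter.** The age is defined by forbidding triangles of odd perimeter less than $2K_1+1$, where $1\le K_1\le\infty$, and possibly a clique on at least four vertices.

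**(d) Diameter $3\le\delta<\infty$.** There are parameters $K_1,K_2,C_0,C_1$, with $C_0,C_1>2\delta$, and a set $\mathcal S$ of *Henson constraints*, each with at least four points. The age consists of the finite integer-valued metric spaces of diameter at most $\delta$ that omit $\mathcal S$ and in which each triangle, with perimeter $\Pi$ and shortest side $a$, satisfies
$$
\begin{aligned}
&\Pi<C_0&&\text{if $\Pi$ is even},\\
&\Pi<C_1\ \text{ and }\ 2K_1<\Pi<2K_2+2a&&\text{if $\Pi$ is odd}.
\end{aligned}
$$

In group (d), put $C=\min(C_0,C_1)$ and $C'=\max(C_0,C_1)$. Either $K_1=\infty$, which is the bipartite case, or $1\le K_1\le K_2\le\delta$ and one of the following holds. We list only the conditions we need.

- **(II)** $C=2K_1+2K_2+1$ and $K_1+K_2\ge\delta$. If $C'>C+1$, then $K_1=K_2$ and $3K_2=2\delta-1$.
- **(III)** $C>2\delta+K_1$ and $3K_2\ge2\delta$. If $C'>C+1$, then $C\ge2\delta+K_2$.

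If $\mathcal S$ is nonempty, it has one of two forms.

- **(H1)** All nonzero distances in its members are $1$ or $\delta$. Either $K_1=\infty$, or $K_1<\delta$ and $C\ge2\delta+2$.
- **(H2)** $K_1<\infty$, $C=2\delta+1$, $C'=2\delta+2$ and $\delta\ge4$. For some $n$, the set $\mathcal S$ consists of the $n$-clique and all $n$-point spaces formed by two cliques at mutual distance $\delta-1$. Here each $v\in\Gamma$ has a unique antipode $\bar v$ at distance $\delta$.

To prove Theorem 1, it suffices to find a finite graph $F$ that contains $A$ isometrically and equivariantly and whose path metric belongs to $\mathrm{Age}(\Gamma)$. Homogeneity then embeds $F$ isometrically in $\Gamma$ over $A$.

### 5.2. The easy cases

For a Henson graph, apply Theorem 3 with $K=1$ and $m=\delta=2$. The resulting graph has diameter at most 2 and has no 3-cycles outside $A$. For the other graphs in (a), add one vertex adjacent to all of $A$, unless $\Gamma$ is complete multipartite and $A$ meets two parts. In that case take $F=A$.

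In (b), take the subgraph induced on the union of the geodesics between points of $A$. Since all blocks are cliques, connected induced subgraphs are isometric and geodesics are unique. Each isometry of $A$ extends to an automorphism of $\Gamma$, whose restriction to $F$ is uniquely determined. This gives the action.

In (c), take $X(A)$ and apply Lemma 4.

In the bipartite case of (d), take the graph from Lemma 10. Lemma 11 gives the bounds $\delta$ and $C_0$. A Henson constraint in $F$ cannot be a clique, so each of its points is at distance $\delta$ from another. By Lemma 11 it would lie in $A$, which is impossible.

### 5.3. The non-bipartite case of (d)

In case (H2), first close $A$ under antipodes. Isometries extend uniquely to this closure.

Conditions (II) and (III) each imply
$$K_2\ge\lceil\delta/2\rceil,\qquad C>\delta+2K_1,\qquad C'>C+1\ \Rightarrow\ C\ge2\delta+K_2.\tag{4}$$
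If $C\ge2\delta+2$, put $m=M=\max(K_1,\lceil\delta/2\rceil)$. If $C=2\delta+1$, then (II) holds with $K_1+K_2=\delta$, and we put $m=\lfloor\delta/2\rfloor$ and $M=\lceil\delta/2\rceil$. In both cases $\delta\le2m+1$, $M=\max(m,\delta-m)\ge2$, and
$$K_1\le m\le M\le K_2,\qquad \delta+2m<C,\qquad 3M<C.\tag{5}$$

Let $F$ be given by Theorem 3 with $K=K_1$. It has diameter at most $\delta$ by Lemma 11. It satisfies the $K_1$ bound by (F2). For the remaining triangle bounds we need two observations.

**Transfer.** *If $x,y\in A$ are joined by a walk of length $n$ in $F$, then they are joined by a walk of length $n$ in $\Gamma$.*

Put $k=d(x,y)\le n$. Walks can be lengthened by 2, so the claim is clear when $n\equiv k\pmod2$. Otherwise (F2) gives $n\ge\max(k+1,2K_1+1-k)$. By homogeneity there is $o\in\Gamma$ with $d(x,o)=K_1$ and $d(o,y)=|k-K_1|$. The triangle $(1,K_1,K_1)$ is allowed, so $o$ has a neighbour $o'$ with $d(x,o')=K_1$. Going from $x$ through $o'$ and $o$ to $y$ gives a walk of length
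$$K_1+1+|k-K_1|=\max(k+1,\,2K_1+1-k).$$
This has the parity of $n$, which proves the claim.

**Parity.** *Suppose that walks in $\Gamma$ of lengths $s$ and $t$ lead from $x$ to $u$ and from $y$ to $v$, and that $b:=d(x,y)-s-t>K_2$. Then $d(u,v)\ge b$ and $d(u,v)\equiv b\pmod 2$.*

Move the two ends one step at a time. The distance always exceeds $K_2$. Triangles $(1,k,k)$ with $k>K_2$ are forbidden, so each step changes the distance by exactly 1.

**The $K_2$ bound.** A violation in $F$ is a triangle with sides $a=d(u,v)$, $b=d(w,u)$ and $c=d(w,v)$ such that $a+b+c$ is odd and $b+c-a>2K_2$. The triangle inequality gives $b,c>K_2\ge M$. So there are geodesics through $x,w,u,y$ and through $x',w,v,y'$, in these orders, with ends in $A$.

Along these geodesics and a geodesic from $u$ to $v$, form the walks $x\to w\to x'$ and $y\to u\to v\to y'$. Transfer them to $\Gamma$. Let $w^*,u^*,v^*$ be the vertices in the positions of $w,u,v$. By Parity, $d(w^*,u^*)$ and $d(w^*,v^*)$ are at least $b$ and $c$ respectively, and have the same respective parities.

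The $j$th vertex of the walk of length $a$ from $u^*$ to $v^*$ has distance from $w^*$ at least
$$\max(b-j,\ c-a+j)\ge(b+c-a)/2>K_2.$$
Each step therefore changes this distance by exactly 1. Hence $b+a\equiv c\pmod2$, a contradiction.

**The $C_0$ and $C_1$ bounds.** If $C'=C+1$, these say exactly that every perimeter is less than $C$, since $C_0$ is even and $C_1$ is odd. This holds in $F$ by (5) and Lemma 11.

Suppose $C'>C+1$, and take a triangle of $F$ with perimeter $\Pi\ge C$. It suffices to find a triangle of $\Gamma$ whose perimeter is at least $\Pi$ and has the same parity. Note that $M<\delta$, because $3M<C\le\Pi\le3\delta$. By (4), every side is at least $K_2$.

If some side equals $K_2$, the other two equal $\delta$, so the triangle lies in $A$ by Lemma 11.

Otherwise all three sides exceed $K_2$ and are tight. Extend each side to a geodesic with ends in $A$. At each corner, the two extensions form a walk between points of $A$ through that corner. Transfer these three walks to $\Gamma$. By Parity, the vertices corresponding to the corners form a triangle whose sides are at least the original ones and have the same parities.

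**Henson constraints.** If $\mathcal S\ne\emptyset$, then $m\ge2$. By (F2), every clique of $F$ with at least three vertices lies in $A$.

In case (H1) we have $M<\delta$. In a constraint that is not a clique, each point is at distance $\delta$ from another. So by Lemma 11, every copy of a constraint in $F$ would lie in $A$, which is impossible.

In case (H2) we have $M<\delta-1$. Suppose that $F$ contains nonempty cliques $S,S'$ at mutual distance $\delta-1$, with $n$ vertices in total. A tight pair at distance $\delta-1$ has at least one member in $A$. Thus one of the cliques, say $S'$, lies in $A$, and so do its antipodes.

All perimeters in $F$ are at most $2\delta$. Hence $d(u,v)+d(u,\bar v)=\delta$ for all $u\in F$ and $v\in A$. It follows that $S\cup\{\bar v:v\in S'\}$ is an $n$-clique. This clique lies in $A$, a contradiction.

Therefore $F\in\mathrm{Age}(\Gamma)$, and Theorem 1 is proved. ∎

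### 5.4. Proof of Theorem 2

For part 1, [1, Theorem 1.1] gives a finite $E\subseteq\Gamma^*$ with $E\to(B)^A_k$. Theorem 1 gives a finite isometric subgraph $F\supseteq E$. Every colouring of the copies of $A$ in $F$ restricts to $E$, so $F\to(B)^A_k$.

For part 2, take a finite EPPA witness $E$ with $A\subseteq E\subseteq\Gamma$, using [1, 6, 9]. Apply Theorem 1 to $E$. Extend each partial isometry of $A$ first to $E$, and then to $F$ by the homomorphism $\mathrm{Iso}(E)\to\mathrm{Aut}(F)$. Composing with a group homomorphism preserves coherence. ∎

**Remark.** Recording a bounded amount of ancestry, as in Section 3, is similar in spirit to the finite-controllability argument of Gogacz and Marcinkowski [7]. No result of that paper is used here.
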